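\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}

\title{On Weyl-covariant channels with a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fukuda and Holevo proved multiplicativity of the maximal output $2$-norm for the
Weyl-covariant channels which attain a certain bound. We replace attainment by an
inequality and obtain criteria for every $p>1$ and for the entropy, with an
arbitrary second channel. Let $\lambda$ be the norm of a unital channel in
dimension $d$ on traceless operators. The $2$-norm is multiplicative if the bound
is nearly attained, or if $\lambda^2\le 2/(3d)$. For $p>2$ it suffices that
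$\lambda\le 4^{-p}d^{2/p-3/2}$. If all outputs are at least $9\lambda^2I$, the
$p$-norms with $1<p\le2$ are multiplicative and the classical capacity is given by
a single-letter formula. The powers of $d$ in these conditions are optimal for
unital channels, and for $p>2$ already for Weyl-covariant ones.
\end{abstract}

\section{The joint output and its marginals}

All Hilbert spaces below are finite dimensional, and $\fM(\cH)$ denotes the algebra
of operators in $\cH$. By a channel we mean a completely positive (CP)
trace-preserving map $\Phi:\fM(\cH)\to\fM(\cH')$. We write $d=\dim\cH\ge2$ and
$d'=\dim\cH'$, and call $\Phi$ unital if $\cH'=\cH$ and $\Phi(I)=I$. For a linear
map $\Phi$ put $\nu_p(\Phi)=\max_\rho\|\Phi(\rho)\|_p$, where $\rho$ runs over the
states and $\|\cdot\|_p$ is the Schatten norm. We say that $\Phi$ is
\textit{$p$-multiplicative} if
\begin{equation*}
\nu_p(\Phi\otimes\Omega)=\nu_p(\Phi)\nu_p(\Omega)\qquad\text{for every CP map }\Omega .
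\end{equation*}
Only the inequality $\le$ needs proof. A channel is \textit{additive} if the
minimal output entropy satisfies
$S_{\min}(\Phi\otimes\Omega)=S_{\min}(\Phi)+S_{\min}(\Omega)$ for every channel
$\Omega$. These properties fail in general, for each $p>1$ \cite{HW} and for the
entropy \cite{Has}. They hold for entanglement-breaking channels \cite{Sh,K1} and
depolarizing channels \cite{K2}; qubit channels are additive \cite{Wu}.

Let $W_z=U^xV^y$, $z=(x,y)\in\mathbf{Z}_d^2$, be the discrete Weyl operators, where
$U$ is the cyclic shift and $V$ is the clock operator. A normalized
\textit{Weyl-covariant} map acts by $\Phi(W_z)=\phi(z)W_z$ with $\phi(0)=1$. It is
unital and trace-preserving, and it is a channel exactly when
$\Phi(\rho)=\sum_\gamma w_\gamma W_\gamma\rho W_\gamma^*$ for a probability
distribution $w$. Our main parameter is
\begin{equation*}
\lambda=\lambda(\Phi):=\max\{\|\Phi(A)\|_2:\ \tr A=0,\ \|A\|_2=1\},
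\end{equation*}
which equals $\max_{z\ne0}|\phi(z)|$ in the Weyl-covariant case. For a channel,
$\mu=\mu(\Phi)$ is the largest number such that $\Phi(\rho)\ge\mu I$ for all states
$\rho$.

A Weyl-covariant channel satisfies \cite{KMNR}
\begin{equation}
\nu_2(\Phi)^2\le\lambda^2+g,\qquad g:=(1-\lambda^2)/d. \label{FH}
\end{equation}
Fukuda and Holevo \cite{FH} showed that equality here, with $\lambda\le1$, implies
$2$-multiplicativity. They also showed that equality forces $|\phi|$ to take the
value $\lambda$ at $d-1$ points or more. So for $d\ge4$ their theorem covers a set
of measure zero among the Weyl-covariant channels. The bound and the resulting test
were carried over to unital channels by Fukuda and Gour \cite{FG}; a related
criterion is in \cite{FB}. For general very noisy channels, Zhang and Fang
\cite[Theorem 2.2]{ZF} recently proved additivity when the set of outputs has
diameter $e^{-\Theta(d)}$.

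For a Weyl-covariant channel, and indeed for any unital channel, each of the
following conditions will be shown to be sufficient.
\begin{center}
\begin{tabular}{lll}
$p=2$ & $\lambda^2\le 2/(3d)$, \ or \ $\nu_2(\Phi)^2\ge\lambda^2+g-g^2/16$ & (Theorem 2)\\[2pt]
$1<p\le2$, entropy & $9\lambda^2\le\mu$ & (Theorem 3)\\[2pt]
$p>2$ & $\lambda\le4^{-p}d^{2/p-3/2}$ & (Theorem 4)
\end{tabular}
\end{center}
The first line contains the theorem of \cite{FH}. Theorem 5 shows that the powers
of $d$ cannot be improved. We compare the correlations in the joint output with
those revealed by a measurement of the first input. For the entropy this is a known
route to additivity, see \cite{Sh,KW} and \cite[Proposition 2.1]{ZF}. The new step
is to make the comparison for each $p$ and to control it by $\lambda$.

Fix a CP map $\Omega:\fM(\cK)\to\fM(\cK')$. By convexity it is enough to consider
pure inputs, so fix a unit vector $\psi\in\cH\otimes\cK$ and put
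\begin{gather*}
\rho=\tr_{\cK}|\psi\rangle\langle\psi|,\qquad
\tau=(\Id\otimes\Omega)(|\psi\rangle\langle\psi|),\qquad
\sigma=\tr_{\cH}\tau,\qquad \Gamma=\tau-\rho\otimes\sigma,\\
\omega=\Phi(\rho),\qquad X=\omega\otimes\sigma,\qquad
Y=(\Phi\otimes\Id)(\tau),\qquad \Delta=Y-X=(\Phi\otimes\Id)(\Gamma).
\end{gather*}
Thus $Y$ is the joint output, and $\tr_{\cH}\Gamma=0$. We discard the trivial case
$\sigma=0$ and restrict $\cK'$ to the support of $\sigma$, so that $\sigma>0$.

For $p>1$ and positive operators $A,A'$ let
\begin{equation*}
B(A',A)=\tr A'^p-\tr A^p-p\tr A^{p-1}(A'-A).
\end{equation*}
This Bregman divergence is nonnegative, since $\tr A^p$ is convex. An
\textit{ensemble} is a random unit vector $f\in\cK$ with
$\E|f\rangle\langle f|=\tr_{\cH}|\psi\rangle\langle\psi|$. The operators
$\sigma_f=\Omega(|f\rangle\langle f|)$ have mean $\sigma$, and therefore
\begin{equation}
\E B(\sigma_f,\sigma)=\E\tr\sigma_f^p-\tr\sigma^p\le\nu_p(\Omega)^p-\tr\sigma^p .
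\label{ens}
\end{equation}
Define also the state
\begin{equation}
\hat\rho=\tr_{\cK'}\!\left[\tau(I\otimes\sigma^{p-1})\right]\big/\tr\sigma^p .
\label{hat}
\end{equation}

\textbf{Theorem 1.} \textit{Let $\Phi$ be a channel, $p>1$ and
$\nu\ge\nu_p(\Phi)$. Then $\tr Y^p\le\nu^p\tr\sigma^p+B(Y,X)$. Consequently
$\|Y\|_p\le\nu\,\nu_p(\Omega)$ whenever some ensemble satisfies}
\begin{equation}
B(Y,X)\le\nu^p\,\E B(\sigma_f,\sigma). \label{goal}
\end{equation}

\textit{Proof.} By (\ref{hat}),
$\tr X^{p-1}Y=\tr\sigma^p\cdot\tr\omega^{p-1}\Phi(\hat\rho)$. Hence
\begin{align*}
\tr Y^p-B(Y,X)&=\tr\sigma^p\left[\tr\omega^p+p\tr\omega^{p-1}(\Phi(\hat\rho)-\omega)\right]\\
&=\tr\sigma^p\left[\tr\Phi(\hat\rho)^p-B(\Phi(\hat\rho),\omega)\right]\le\nu^p\tr\sigma^p .
\end{align*}
The second assertion follows from (\ref{ens}). QED

The parameter $\lambda$ enters through the following fact. Let
$T:\fM(\cH_1)\to\fM(\cH_2)$ have norm at most $\lambda$ with respect to
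$\|\cdot\|_2$, and let $A'=(T\otimes\Id)(A)$ for an operator $A$ in
$\cH_1\otimes\cK'$. Then
\begin{equation}
\tr_{\cH_2}A'^*A'\le\lambda^2\tr_{\cH_1}A^*A,\qquad
\tr_{\cH_2}A'A'^*\le\lambda^2\tr_{\cH_1}AA^*. \label{lam}
\end{equation}
Indeed, for $b\in\cK'$ and an orthonormal basis $\{k\}$ of $\cK'$ we have
$\langle b|\tr_{\cH_1}A^*A|b\rangle=\sum_k\|\langle k|A|b\rangle\|_2^2$, and $T$
acts on each block $\langle k|A|b\rangle$ separately. The second inequality is
proved in the same way. We use (\ref{lam}) for $T=\Phi\circ P$ and for its adjoint
$P\circ\Phi^*$, where $P$ is the orthogonal projection onto the traceless operators.

\textbf{Lemma 1.} \textit{Let $\kappa=\min\{1/2,\ 2(1-\|\rho\|_\infty)\}$. There is
an ensemble such that}
\begin{equation*}
\tr_{\cH}\Gamma^2\le(1+\kappa)\,\E(\sigma_f-\sigma)^2 .
\end{equation*}

\textit{Proof.} Take a Schmidt decomposition
$\psi=\sum_i\sqrt{\rho_i}\,e_i\otimes f_i$ and let
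$\Gamma_{ij}=\langle e_i|\Gamma|e_j\rangle$. Then
$\Gamma_{ii}=\rho_i(\sigma_{f_i}-\sigma)$, and
$\Gamma_{ij}=\sqrt{\rho_i\rho_j}\,\Omega(|f_i\rangle\langle f_j|)$ for $i\ne j$.

The first ensemble is $f=\sum_i\sqrt{\rho_i}\,e^{\mathrm{i}\theta_i}f_i$ with
independent uniform phases. For it
$\sigma_f-\sigma=\sum_{i\ne j}e^{\mathrm{i}(\theta_i-\theta_j)}\Gamma_{ij}$, so
$\E(\sigma_f-\sigma)^2=\sum_{i\neq j}\Gamma_{ij}\Gamma_{ji}$. The second ensemble
takes the value $f_i$ with probability $\rho_i$. We claim that
\begin{equation}
\sum_i\Gamma_{ii}^2=\sum_i\rho_i^2(\sigma_{f_i}-\sigma)^2
\le\kappa\sum_i\rho_i(\sigma_{f_i}-\sigma)^2 . \label{diag}
\end{equation}
Let $D=\mathrm{diag}(\rho_i)$ and let $\Pi$ project onto the orthogonal complement
of the vector $(\sqrt{\rho_i})$. The matrix
$D^{1/2}\Pi D^{1/2}=[\rho_i\delta_{ij}-\rho_i\rho_j]$ has absolute row sums
$2\rho_i(1-\rho_i)\le\kappa$, so $\|D^{1/2}\Pi\|_\infty^2\le\kappa$. Thus
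$\sum\rho_i^2|u_i|^2\le\kappa\sum\rho_i|u_i|^2$ whenever $\sum\rho_iu_i=0$. Applying
this to the coordinates of $(\sigma_{f_i}-\sigma)b$, $b\in\cK'$, gives
(\ref{diag}). It remains to mix the two ensembles with weights $1/(1+\kappa)$ and
$\kappa/(1+\kappa)$. QED

\section{Multiplicativity for $p=2$}

As in \cite{FH}, the map $\Phi$ need not be positive in this section.

\textbf{Theorem 2.} \textit{(a) For every linear map $\Phi$ and every CP map
$\Omega$,}
\begin{equation*}
\nu_2(\Phi\otimes\Omega)\le\max\left\{\nu_2(\Phi),\ \sqrt{3/2}\,\lambda\right\}\nu_2(\Omega).
\end{equation*}
\textit{(b) Let $\Phi$ be unital and trace-preserving, with $\lambda\le1$ and
$g=(1-\lambda^2)/d$. Then $\Phi$ is $2$-multiplicative if $\lambda^2\le2/(3d)$, and
also if}
\begin{equation}
\nu_2(\Phi)^2\ge\lambda^2+g-g^2/16 . \label{near}
\end{equation}

\textit{Proof.} Normalize $\nu_2(\Omega)=1$. Put $\nu=\nu_2(\Phi)$,
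$x=\|\sigma\|_2^2\le1$ and $R=\tau-\hat\rho\otimes\sigma$, with $\hat\rho$ given by
(\ref{hat}) for $p=2$. The operator $\hat\rho\otimes\sigma$ is the orthogonal
projection of $\tau$ onto $\fM(\cH)\otimes\sigma$. Therefore
$\|R\|_2\le\|\Gamma\|_2$, and $(\Phi\otimes\Id)(R)$ is orthogonal to
$\Phi(\hat\rho)\otimes\sigma$. Since $\tr_{\cH}R=0$, (\ref{lam}) gives
\begin{equation}
\|Y\|_2^2\le x\|\Phi(\hat\rho)\|_2^2+\lambda^2\|R\|_2^2 . \label{two}
\end{equation}
By Lemma 1 and (\ref{ens}),
\begin{equation}
\|R\|_2^2\le(1+\kappa)(1-x),\qquad\text{so}\qquad
\|Y\|_2^2\le x\nu^2+(1-x)(1+\kappa)\lambda^2 . \label{three}
\end{equation}
As $\kappa\le1/2$, this proves (a).

In (b) we have $\Phi(\hat\rho)=I/d+\Phi(\hat\rho-I/d)$ with a traceless second
term. Hence $\nu^2\ge1/d$, and (a) settles the case $\lambda^2\le2/(3d)$. Assume now
(\ref{near}) and $\lambda^2>2/(3d)\ge2g/3$. The same decomposition gives
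$\|\Phi(\hat\rho)\|_2^2\le g+\lambda^2\|\hat\rho\|_2^2$, so by (\ref{two})
\begin{equation}
\|Y\|_2^2\le xg+\lambda^2\left(x\|\hat\rho\|_2^2+\|R\|_2^2\right)=xg+\lambda^2\|\tau\|_2^2 .
\label{four}
\end{equation}
The last expression is the estimate of \cite[Theorem 1]{FH}. There are three cases.

If $1-x\ge g/16$, we use
$\|\tau\|_2\le\nu_2(\Id\otimes\Omega)=\nu_2(\Omega)=1$ \cite{AHW}. Then
(\ref{four}) gives $\|Y\|_2^2\le\lambda^2+g-g^2/16\le\nu^2$.

If $\|\rho\|_\infty\ge1-g/4$, then $\kappa\le g/2$ and
$(1+\kappa)\lambda^2\le\lambda^2+g/2\le\nu^2$. Now (\ref{three}) gives
$\|Y\|_2\le\nu$.

Finally let $1-x<g/16$ and $\|\rho\|_\infty<1-g/4$. For a unit vector $h\in\cH$,
the operator $\langle h|\tau|h\rangle$ is $\langle h|\rho|h\rangle$ times an output
of $\Omega$. Hence
\begin{equation*}
x\langle h|\hat\rho|h\rangle=\tr\left[\sigma\langle h|\tau|h\rangle\right]
\le\|\sigma\|_2\,\langle h|\rho|h\rangle\le\|\rho\|_\infty ,
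\end{equation*}
and so $x\|\hat\rho\|_2^2\le x\|\hat\rho\|_\infty\le1-g/4$. Also
$\|R\|_2^2\le3g/32$ by (\ref{three}). Substituting into (\ref{four}),
\begin{equation*}
\|Y\|_2^2\le g+\lambda^2\left(1-\tfrac{5}{32}g\right)\le\lambda^2+g-\tfrac{5}{48}g^2\le\nu^2 .
\qquad\text{QED}
\end{equation*}

\textbf{Corollary 1.} \textit{Let $\Phi$ be Weyl-covariant with $\lambda\le1$.
Suppose that a subgroup $\mathcal{G}\subset\mathbf{Z}_d^2$ of order $d$ with
commuting Weyl operators satisfies}
\begin{equation*}
\sum_{z\in\mathcal{G}\setminus\{0\}}\left(\lambda^2-|\phi(z)|^2\right)\le\frac{(1-\lambda^2)^2}{16\,d}.
\end{equation*}
\textit{Then $\Phi$ is $2$-multiplicative.}

\textit{Proof.} A common eigenvector of the $W_z$, $z\in\mathcal{G}$, shows that
$\nu_2(\Phi)^2\ge d^{-1}\sum_{z\in\mathcal{G}}|\phi(z)|^2$. This implies
(\ref{near}). QED

The corollary in \cite{FH} is the case where the sum vanishes. More generally,
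(\ref{near}) holds in a neighborhood of every unital channel which attains
(\ref{FH}) with $\lambda<1$.

\section{Multiplicativity for $1<p<2$ and the classical capacity}

\textbf{Theorem 3.} \textit{Let $\Phi$ be a channel with $9\lambda^2\le\mu$. Then
$\Phi$ is $p$-multiplicative for all $1<p\le2$, and it is additive. Moreover the
Holevo quantity satisfies $\chi(\Phi\otimes\Omega)=\chi(\Phi)+\chi(\Omega)$ for
every channel $\Omega$. In particular the classical capacity of $\Phi$ is
$\chi(\Phi)$, which equals $\log d-S_{\min}(\Phi)$ when $\Phi$ is Weyl-covariant.}

Let $dh$ be the uniform probability measure on the unit sphere of $\cH$. The next
lemma is an operator-valued form of the variance bound for classical shadows
\cite{HKP}.

\textbf{Lemma 2.} \textit{For an operator $L$ in $\cH\otimes\cK'$ put
$L_0=(P\otimes\Id)(L)$ and $F_h=(d+1)\langle h|L|h\rangle-\tr_{\cH}L$. Then}
\begin{gather*}
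d\int|h\rangle\langle h|\otimes F_h\,dh=L,\\
d\int|h\rangle\langle h|\otimes F_hF_h^*\,dh\le LL^*+2\,I\otimes\tr_{\cH}L_0L_0^* .
\end{gather*}

\textit{Proof.} Write $L=L_0+I\otimes u$, so that
$F_h=(d+1)\langle h|L_0|h\rangle+u$. Recall that
$\int|h\rangle\langle h|^{\otimes n}dh$ is the sum of the $n!$ permutation
operators divided by $d(d+1)\cdots(d+n-1)$. For $n=2$ this gives
$d(d+1)\int|h\rangle\langle h|\otimes\langle h|L_0|h\rangle\,dh=L_0$, and the first
identity follows.

Let $\ell_{ij}$ be the blocks of $L_0$ in a basis of $\cH$, and let
$S=\tr_{\cH}L_0L_0^*$. For $n=3$, three of the six terms vanish because
$\tr_{\cH}L_0=0$. The others give
\begin{equation*}
d(d+1)^2\int|h\rangle\langle h|\otimes\langle h|L_0|h\rangle\langle h|L_0^*|h\rangle\,dh
=\frac{d+1}{d+2}\left(I\otimes S+L_0L_0^*+M\right),
\end{equation*}
where $M_{ik}=\sum_j\ell_{jk}\ell_{ji}^*$. The operator $M$ is the partial transpose
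of a positive operator whose partial trace is $S$. Since $A\mapsto(\tr A)I-A^T$ is
CP, we get $M\le I\otimes S$. So the last display is at most
$L_0L_0^*+2I\otimes S$. The terms containing $u$ contribute
$L_0(I\otimes u^*)+(I\otimes u)L_0^*+I\otimes uu^*=LL^*-L_0L_0^*$. QED

\textit{Proof of Theorem 3.} We have $\nu_p(\Phi)^p\ge\tr\omega^p\ge\mu^{p-1}$, so
the case $p=2$ follows from Theorem 2(a). Let $1<p<2$. Take the ensemble in which
$f$ is the normalized vector $\langle h|\psi\rangle$ and $h$ has distribution
$\pi_h\,dh$, where $\pi_h=d\langle h|\rho|h\rangle$. We write $\sigma_h$ for
$\sigma_f$, so that $\pi_h\sigma_h=d\langle h|\tau|h\rangle$. We shall prove
\begin{equation}
B(Y,X)\le(3e\lambda^2)^{p-1}\,\E B(\sigma_h,\sigma). \label{key}
\end{equation}
Since $3e\lambda^2\le\mu$, this gives (\ref{goal}) with $\nu=\nu_p(\Phi)$. If
$\lambda=0$ then $Y=X$, so assume $\lambda>0$. Then $\mu>0$ and $X>0$.

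\textit{Step 1: a variational formula.} We use a representation familiar from the
theory of monotone metrics \cite{LR}. For $\alpha\in[0,1]$ and $A\ge0$ define the
seminorm
\begin{equation*}
|G|_A^2=\alpha\tr AGG^*+(1-\alpha)\tr AG^*G .
\end{equation*}
Let $A>0$ have eigenvalues $a_i$, and let the Hermitian operator $\Theta$ have
entries $\Theta_{ij}$ in its eigenbasis. For $t>0$ put
\begin{align*}
Q_t(A;\Theta)&=\sum_{i,j}\frac{|\Theta_{ij}|^2}{\alpha a_i+(1-\alpha)a_j+t}
=\max_G\left[2\,\mathrm{Re}\tr G^*\Theta-|G|_A^2-t\|G\|_2^2\right],\\
\Lambda(A;\Theta)&=\int_0^1\sum_{i,j}\left(\alpha a_i+(1-\alpha)a_j\right)^{p-2}|\Theta_{ij}|^2\,d\alpha\\
&=\frac{\sin\pi(p-1)}{\pi}\int_0^1\!\!\int_0^\infty t^{p-2}Q_t(A;\Theta)\,dt\,d\alpha .
\end{align*}
The second derivative of $\tr(A+s\Theta)^p$ at $s=0$ is $p(p-1)\Lambda(A;\Theta)$.
So if $A+\Theta\ge0$, Taylor's formula gives
\begin{equation}
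B(A+\Theta,A)=p(p-1)\int_0^1(1-s)\,\Lambda(A+s\Theta;\Theta)\,ds . \label{taylor}
\end{equation}

\textit{Step 2: transfer of a test operator.} Fix $\alpha$ and an operator $G$ in
$\cH'\otimes\cK'$. Put
\begin{equation*}
v=\tr_{\cH'}[G(\omega\otimes I)],\qquad G_0=G-I\otimes v,\qquad L=(\Phi^*\otimes\Id)(G_0),
\end{equation*}
and take $L_0$ and $F_h$ from Lemma 2. Since $\tr_{\cH'}\Delta=0$, that lemma gives
\begin{equation}
\E\tr F_h^*(\sigma_h-\sigma)=\tr L^*\Gamma=\tr G_0^*\Delta=\tr G^*\Delta . \label{lin}
\end{equation}
Applied to $L$ and to $L^*$, it also gives, for every $A\ge0$ in $\cH\otimes\cK'$,
\begin{equation}
\int|F_h|^2_{d\langle h|A|h\rangle}\,dh\le|L|_A^2+2|L_0|^2_{I\otimes\tr_{\cH}A}.
\label{var}
\end{equation}
We bound the right side by three observations.

First, $\Phi^*$ is unital, so $P\circ\Phi^*$ maps both $G_0$ and $G$ to $L_0$. With
$c=\lambda^2/\mu\le1/9$, inequality (\ref{lam}) and $\omega\ge\mu I$ give
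\begin{equation*}
|L_0|^2_{I\otimes\sigma}\le\lambda^2|G_0|^2_{I\otimes\sigma}\le c\,|G_0|_X^2,\qquad
\|L_0\|_2^2\le\lambda^2\|G\|_2^2 .
\end{equation*}
Second, the Schwarz inequality for the unital CP map $\Phi^*\otimes\Id$ gives
$|L|_\tau\le|G_0|_Y$. Third,
$\tr_{\cH}[L(\rho\otimes I)]=\tr_{\cH'}[G_0(\omega\otimes I)]=0$. So for any
$\beta\ge0$, $L$ is orthogonal to all operators $I\otimes u$ with respect to
$|\cdot|_{\rho\otimes\beta}$, whence
$|L|_{\rho\otimes\beta}\le|L_0|_{\rho\otimes\beta}\le|L_0|_{I\otimes\beta}$.

Taking $A=\tau$, $A=\rho\otimes\sigma$ and $A=\rho\otimes I$ in (\ref{var}), we obtain
\begin{equation}
\begin{gathered}
\E|F_h|_{\sigma_h}^2\le|G_0|_Y^2+2c\,|G_0|_X^2,\qquad
\E|F_h|_\sigma^2\le3c\,|G_0|_X^2,\\
\E\|F_h\|_2^2\le3\lambda^2\|G\|_2^2 .
\end{gathered}
\label{three2}
\end{equation}
To return from $G_0$ to $G$, note that $|G|_X^2=|G_0|_X^2+|v|_\sigma^2$. Also
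$|G_0|_Y\le|G|_Y+|v|_\sigma$, because $\tr_{\cH'}Y=\sigma$. For $0<s<1$ and real
$a,b$ we have $s(1-s)(a+b)^2\le sa^2+(1-s)b^2$. Hence
\begin{equation}
s(1-s)|G_0|_Y^2+(1-s)|G_0|_X^2\le s|G|_Y^2+(1-s)|G|_X^2=|G|^2_{X+s\Delta}.
\label{centre}
\end{equation}

\textit{Step 3: a change of variable.} For $0<r<1$ put
\begin{equation*}
m=e^{1-r},\qquad s=mr,\qquad \sigma_{h,r}=\sigma+r(\sigma_h-\sigma).
\end{equation*}
Then $r\mapsto s$ is an increasing bijection of $(0,1)$, with $ds=m(1-r)\,dr$. We
have $m\sigma_{h,r}=s\sigma_h+(m-s)\sigma$ and $(3m-s)c\le1$. So (\ref{three2}) and
(\ref{centre}) give
\begin{equation*}
\E|F_h|^2_{(1-s)m\sigma_{h,r}}\le(1-s)\left[s|G_0|_Y^2+(3m-s)c\,|G_0|_X^2\right]\le|G|^2_{X+s\Delta}.
\end{equation*}
Combine this with (\ref{lin}) and the last bound in (\ref{three2}), and maximize
over $G$:
\begin{equation*}
Q_t(X+s\Delta;\Delta)\le\E Q_{t/(3\lambda^2)}\big((1-s)m\sigma_{h,r};\,\sigma_h-\sigma\big).
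\end{equation*}
Now integrate in $t$ and $\alpha$. As $\Lambda$ is homogeneous of degree $p-2$ in
its first argument,
\begin{equation*}
\Lambda(X+s\Delta;\Delta)\le(3\lambda^2)^{p-1}\big((1-s)m\big)^{p-2}\,\E\Lambda(\sigma_{h,r};\sigma_h-\sigma).
\end{equation*}
By (\ref{taylor}),
\begin{equation*}
B(Y,X)\le p(p-1)\int_0^1\big(3\lambda^2(1-s)m\big)^{p-1}(1-r)\,\E\Lambda(\sigma_{h,r};\sigma_h-\sigma)\,dr .
\end{equation*}
Since $(1-s)m\le e$, a second use of (\ref{taylor}) proves (\ref{key}).

\textit{Step 4: the entropy.} Let $\Omega$ be a channel. Divide (\ref{key}) by $p-1$
and let $p\downarrow1$. For states $A>0$ and $A'$, the ratio $B(A',A)/(p-1)$ tends
to the relative entropy of $A'$ with respect to $A$, uniformly in $A'$. The
marginals of $Y$ are $\omega$ and $\sigma$, so the limit reads
$S(\omega)+S(\sigma)-S(Y)\le S(\sigma)-\E S(\sigma_h)$. That is,
\begin{equation}
S(Y)\ge S(\Phi(\rho))+\E S(\sigma_h). \label{ent}
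\end{equation}
This proves additivity.

For $\chi$ we argue as in \cite{Sh}. Given a distribution of pure inputs $\psi$,
bound the entropy of the average output by the sum of its marginal entropies, and
apply (\ref{ent}) to each $\psi$. The resulting bound is the Holevo quantity of the
states $\Phi(\rho)$ plus that of the states $\sigma_h$. It is therefore at most
$\chi(\Phi)+\chi(\Omega)$, and product inputs give the reverse inequality. By
induction $\chi(\Phi^{\otimes n})=n\chi(\Phi)$. In the Weyl-covariant case, the Weyl
orbit of an entropy minimizer attains the upper bound $\log d-S_{\min}(\Phi)$. QED

\textbf{Examples}

1) \textit{Every unital channel with $\lambda\le1/(d+8)$ satisfies Theorem 3.} A
traceless Hermitian operator $A$ has $\|A\|_\infty\le\sqrt{1-1/d}\,\|A\|_2$. Taking
$A=\Phi(\rho)-I/d$ gives
\begin{equation*}
\mu\ge\frac{1-(d-1)\lambda}{d}\ge\frac{9}{d(d+8)}\ge9\lambda^2 .
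\end{equation*}
For comparison, the separable ball of \cite{GB} guarantees that a Weyl-covariant
channel is entanglement-breaking when $\lambda\le1/(d^2-1)$.

2) Let $\Psi$ be an arbitrary unital channel and
\begin{equation}
\Phi(\rho)=t\,\Psi(\rho)+(1-t)(\tr\rho)\,I/d . \label{mix}
\end{equation}
Then $\lambda\le t$ and $\mu\ge(1-t)/d$, so \textit{Theorem 3 applies for all
$0\le t\le1/(4\sqrt d)$.} Take $t=1/(4\sqrt d)$ and $d>16$, and let $\Psi$ be
Weyl-covariant with some weight $w_\gamma>4/\sqrt d$. The Choi state of $\Phi$ then
has overlap greater than $1/d$ with a maximally entangled state. So the theorem
covers an open set of Weyl-covariant channels which are not entanglement-breaking.

\section{Multiplicativity for $p>2$}

Here, as for $p=2$, no lower bound on the outputs is needed.

\textbf{Theorem 4.} \textit{For $2<p<\infty$, every channel $\Phi$ and every CP map
$\Omega$,}
\begin{equation*}
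\nu_p(\Phi\otimes\Omega)\le\max\left\{\nu_p(\Phi),\ 4^p\,d'^{\,1/2-1/p}\lambda\right\}\nu_p(\Omega).
\end{equation*}
\textit{In particular, a unital channel with $\lambda\le4^{-p}d^{2/p-3/2}$ is
$p$-multiplicative.}

\textbf{Lemma 3.} \textit{Let $q=p-2>0$, let $A$ and $A'$ be positive, and put
$\Theta=A'-A$. Then}
\begin{gather}
(p-1)\tr A^q\Theta^2\le B(A',A),\qquad \|\Theta\|_p^p\le2^{p-1}B(A',A), \label{low}\\
B(A',A)\le\tfrac12p(p-1)\,3^{p-1}\left(\tr A^q\Theta^2+\|\Theta\|_p^p\right). \label{up}
\end{gather}

\textit{Proof.} Let $a_i,\xi_i$ and $b_j,\eta_j$ be the eigenvalues and
eigenvectors of $A$ and $A'$. Use the scalar Taylor formula and
$\langle\eta_j|\Theta|\xi_i\rangle=(b_j-a_i)\langle\eta_j|\xi_i\rangle$ to get
\begin{equation*}
B(A',A)=p(p-1)\sum_{i,j}|\langle\eta_j|\Theta|\xi_i\rangle|^2\int_0^1(1-s)\big((1-s)a_i+sb_j\big)^q\,ds .
\end{equation*}
The integral lies between $a_i^q/p$ and $(a_i^q+b_j^q)/2$. Put
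$J(s)=\tr(A+s\Theta)^q\Theta^2$ and $N=\|\Theta\|_p^p$. We obtain the first
inequality in (\ref{low}), and also
\begin{equation*}
B(A',A)\le\tfrac12p(p-1)\big(J(0)+J(1)\big).
\end{equation*}
The Clarkson--McCarthy inequality \cite{McC} reads
$\|A+\Theta/2\|_p^p+2^{-p}N\le(\|A\|_p^p+\|A'\|_p^p)/2$. Together with
$B(A+\Theta/2,A)\ge0$ it gives the second inequality in (\ref{low}).

It remains to show $J(0)+J(1)\le3^{p-1}(J(0)+N)$. Suppose first that $q\le2$ and put
$\theta=q/2$. Ando's inequality \cite{An} states that
$\|A'^\theta-A^\theta\|_{p/\theta}\le\|\Theta\|_p^\theta$. By H\"older's inequality,
\begin{equation*}
J(1)^{1/2}=\|A'^\theta\Theta\|_2\le\|A^\theta\Theta\|_2+\|\Theta\|_p^{\theta+1}=J(0)^{1/2}+N^{1/2}.
\end{equation*}
Thus $J(1)\le2J(0)+2N$, which suffices.

Suppose now that $q>2$. By continuity we may assume $A,A'>0$. Work in an eigenbasis
of $A_s=A+s\Theta$, and let $m_{ij}$ be the larger of its $i$-th and $j$-th
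eigenvalues. The divided differences of $x^q$ are at most $qm_{ij}^{q-1}$, so by the
Cauchy--Schwarz inequality
\begin{equation*}
|J'(s)|\le q\sum_{i,j}m_{ij}^{q-1}|\Theta_{ij}|\,|(\Theta^2)_{ji}|
\le2q\,J(s)^{1/2}\left(\tr A_s^{q-2}\Theta^4\right)^{1/2}.
\end{equation*}
Expanding in eigenbases of $A_s$ and $\Theta$, the scalar H\"older inequality gives
$\tr A_s^{q-2}\Theta^4\le J(s)^{1-2/q}N^{2/q}$. Hence
$|J'|\le2qJ^{1-1/q}N^{1/q}$, and $J(1)^{1/q}\le J(0)^{1/q}+2N^{1/q}$. By convexity
$J(1)\le3^{q-1}(J(0)+2N)$, which again suffices. QED

\textit{Proof of Theorem 4.} Let $\nu$ denote the maximum in the statement. Take
the ensemble of Lemma 1 and put $\Xi=\E(\sigma_f-\sigma)^2$ and
$b=\E B(\sigma_f,\sigma)$. By (\ref{lam}) and Lemma 1,
\begin{equation*}
\tr_{\cH'}\Delta^2\le\tfrac32\lambda^2\,\Xi .
\end{equation*}
By (\ref{low}) and the convexity of $A\mapsto\tr A^{p/2}$,
\begin{equation*}
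\tr\sigma^q\Xi\le b,\qquad \tr\Xi^{p/2}\le\E\|\sigma_f-\sigma\|_p^p\le2^{p-1}b .
\end{equation*}
Since $\|\omega\|_\infty\le\nu$, it follows that
\begin{equation}
\tr X^q\Delta^2\le\tfrac32\nu^{p-2}\lambda^2b . \label{a1}
\end{equation}

Next, the $d'^2$ Weyl operators of $\cH'$ satisfy
$\sum_z(W_z\otimes I)\Delta^2(W_z^*\otimes I)=d'I\otimes\tr_{\cH'}\Delta^2$. The
function $\tr A^{p/2}$ is superadditive on positive operators \cite{McC}, so
\begin{equation}
\|\Delta\|_p^p\le d'^{\,p/2-1}\tr\left(\tr_{\cH'}\Delta^2\right)^{p/2}
\le\tfrac12\,6^{p/2}\left(d'^{\,1/2-1/p}\lambda\right)^pb . \label{a2}
\end{equation}
We have $\lambda\le d'^{\,1/2-1/p}\lambda\le4^{-p}\nu$. Hence the sum of (\ref{a1})
and (\ref{a2}) is at most $6^{p/2}16^{-p}\nu^pb$, and (\ref{up}) gives
\begin{equation*}
B(Y,X)\le\frac{p(p-1)}{6}\left(\frac{3\sqrt6}{16}\right)^p\nu^pb\le\frac{p^2}{6\cdot2^p}\,\nu^pb\le\nu^pb .
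\end{equation*}
Theorem 1 now gives the bound. The last assertion follows from
$\nu_p(\Phi)\ge d^{1/p-1}$. QED

\section{Optimality of the exponents}

The first part of the next theorem adapts Winter's counterexample \cite{W}. The
second embeds the counterexamples of \cite{HW,Has} in large dimensions.

\textbf{Theorem 5.} \textit{(a) Let $2<p<\infty$. For all large $d$ there is a
Weyl-covariant channel which is not $p$-multiplicative and has
$\lambda\le C\,d^{2/p-3/2}(\log d)^{7/2}$, where $C$ is an absolute constant.}

\textit{(b) Let $1\le p\le2$. There is $c>0$ such that, for infinitely many $d$,
some unital channel with $\mu\ge c/d$ and $\lambda^2\le1/(cd)$ is not
$p$-multiplicative (not additive, if $p=1$).}

\textit{Proof.} (a) Choose $\gamma_1,\dots,\gamma_k\in\mathbf{Z}_d^2$ independently
and uniformly, and put $\Psi(\rho)=k^{-1}\sum_jW_{\gamma_j}\rho W_{\gamma_j}^*$.
Aubrun \cite[Theorem 2 and the remark after it]{Au} proved that for
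$k=\lceil C_0d(\log d)^6\rceil$, with $C_0$ absolute, the bound
$\|\Psi(\rho)\|_\infty\le2/d$ holds for all states $\rho$ with probability greater
than $1/2$.

For $z\ne0$ the multiplier of $\Psi$ at $z$ is an average of $k$ independent
variables of modulus one and mean zero. By Hoeffding's inequality its modulus
exceeds $\varepsilon$ with probability at most $4e^{-k\varepsilon^2/4}$. So
$\lambda(\Psi)^2\le12(\log d)/k$ except with probability $4/d$. Fix a choice with
both properties.

Define $\Phi$ by (\ref{mix}) with $t=4kd^{2/p-2}$, which is less than $1$ for large
$d$. Then $\lambda(\Phi)=t\lambda(\Psi)$ obeys the stated bound. Let $\Omega$ be the
Weyl-covariant channel with Kraus operators $\overline{W}_{\gamma_j}/\sqrt k$. All
outputs of $\Phi$ and $\Omega$ are at most $2I/d$, so
\begin{equation*}
\nu_p(\Phi)\nu_p(\Omega)\le(2/d)^{2-2/p}<t/k .
\end{equation*}
On the other hand, each $W_\gamma\otimes\overline{W}_\gamma$ fixes the standard
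maximally entangled vector. The output of $\Phi\otimes\Omega$ on that vector
therefore has an eigenvalue at least $t/k$.

(b) Let $p>1$. By \cite{HW} there are channels
$\Phi_0:\fM(\mathbf{C}^m)\to\fM(\mathbf{C}^n)$ and $\Omega$ which violate
multiplicativity. The violation survives a little depolarizing noise, so we may
assume $\mu(\Phi_0)>0$. Also $\nu_p(\Phi_0)>\|I/n\|_p$, since constant channels are
multiplicative. For large $N$ put $d=nN$, let $\Pi$ project $\mathbf{C}^d$ onto
$\mathbf{C}^m$, and define
\begin{equation*}
\Phi(A)=\big[\Phi_0(\Pi A\Pi)+\tr((I-\Pi)A)\,\eta\big]\otimes\frac{I_N}{N},\qquad
\eta=\frac{NI_n-\Phi_0(I_m)}{d-m}.
\end{equation*}
The operator $\eta$ has trace one and tends to $I_n/n$ as $N\to\infty$. Hence for
large $N$ the map $\Phi$ is a unital channel, and
\begin{equation*}
\mu(\Phi)\ge\frac1N\min\Big\{\mu(\Phi_0),\frac1{2n}\Big\},\qquad
\nu_p(\Phi)=N^{1/p-1}\nu_p(\Phi_0).
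\end{equation*}
Inputs supported on $\mathbf{C}^m$ give
$\nu_p(\Phi\otimes\Omega)\ge N^{1/p-1}\nu_p(\Phi_0\otimes\Omega)$, so the violation
persists. For traceless $A$, each term in the square brackets has $2$-norm at most
$\|\Pi A\Pi\|_1\le\sqrt m\|A\|_2$. Thus $\lambda(\Phi)^2\le4m/N=4mn/d$.

For $p=1$ we start from \cite{Has} and use the same construction, which adds
$\log N$ to the entropies. QED

The channels in (b) are not claimed to be Weyl-covariant. We have not optimized the
numerical constants in Theorems 2--4.

\section{Complementary channels}

Let $\tilde\Phi$ and $\tilde\Omega$ be complementary to $\Phi$ and $\Omega$. On a
pure input, the outputs of $\tilde\Phi\otimes\Omega$ and $\Phi\otimes\tilde\Omega$
have the same nonzero eigenvalues. Hence $p$-multiplicativity and additivity pass
from a channel to its complement \cite{H,KMNR}, and we obtain the following.

\textbf{Corollary 2.} \textit{If a channel $\Phi$ is shown to be $p$-multiplicative
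or additive by one of Theorems 2--4, then $\tilde\Phi$ has the same property.}

This applies in particular to the complements of Weyl-covariant channels, which are
written out in \cite{FH}.

Complementarity also shows that $\mu$ plays a real role in Theorem 3. The proof of
\cite[Proposition 3.1]{ZF} gives non-additive channels within $2^{-d/1000}$ of the
identity. By inequality (16) of that paper, their complements have exponentially
small $\lambda$. So for general channels, $\mu$ cannot be replaced by an inverse
power of the dimensions. For unital channels and $1\le p<2$, Example 1 removes the
hypothesis on $\mu$ when $\lambda\le1/(d+8)$. We do not know whether it can be
removed in the whole range $\lambda\le c/\sqrt d$.

\end{document}
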